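# A linear-algebra proof of the Chen–Ikoma subfiniteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ikoma proved that a graded linear series contained in a finitely generated one is also contained in a finitely generated one with the same field of rational functions. We give a short, self-contained proof over any field. We represent the generators by matrices over a rational function field, evaluate these matrices at one point, and use their entries as new generators. The same argument gives the subfinite form of Hilbert's fourteenth problem and Chen and Ikoma's projective version of Zariski's theorem.

## 1. Introduction

Let $K/k$ be a field extension. A *graded linear series* of $K/k$ is a graded $k$-subalgebra
$$V=\bigoplus_{n\ge 0}V_nT^n\subset K[T]$$
such that $V_0=k$ and each $V_n\subset K$ has finite dimension over $k$. It is *of finite type* if it is a finitely generated $k$-algebra. It is *of subfinite type* if it is contained in a graded linear series of $K/k$ of finite type. Its *field of rational functions* $k(V)$ is the subfield of $K$ generated over $k$ by the ratios $f/g$, where $f,g\in V_n$ for some $n$ and $g\ne0$.

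We prove the main theorem of Chen and Ikoma [CI, Theorems 1.2 and 3.7] in the following form.

**Theorem.** *Let $K/k$ be any field extension, and let $V$ be a graded linear series of $K/k$ of subfinite type. Then there is a graded linear series $W$ of $K/k$ of finite type such that*
$$V\subset W\qquad\text{and}\qquad k(W)=k(V).$$
*If $V\neq k$, one can take $W$ to be generated in the single degree $e=\gcd\{n\ge1: V_n\ne0\}$.*

In [CI], the extension $K/k$ is assumed to be finitely generated and the last sentence is not asserted. The theorem allows one to replace $K$ by $k(V)$ when studying a series of subfinite type. It is used in this way in [CI, §5] and [CM, §2.3].

### Previous proofs

I know of two earlier proofs, both due to Chen and Ikoma.

1. The algebraic proof [CI, §3] is an induction along a tower of simple field extensions. For an algebraic step, it first finds generators of large degree [CI, Proposition 3.4] and then performs a homogenised Euclidean division. For a transcendental step, it enlarges the ground field, specialises, restricts scalars [CI, Lemma 3.5], and applies the algebraic case again. It also uses finite generation of Veronese subalgebras.

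2. The geometric proof [CI, §4] goes through a projective version of a theorem of Zariski [CI, Theorem 1.4]. It uses normalisation, generic flatness, extension of valuations, and finite generation of the section rings of very ample divisors.

The ungraded analogue [CI, Theorems 1.1 and 2.6] says that a domain contained in a finitely generated $k$-algebra is contained in a finitely generated subalgebra of its own fraction field. This also follows from an older result: every subalgebra $A$ of a finitely generated $k$-domain has a finitely generated localisation $A[1/c]$ with $c\neq 0$ (Giral [G]; see also Derksen and Kemper [DK]). These statements do not directly give the graded theorem, because localising introduces negative degrees and in general makes the homogeneous pieces infinite-dimensional.

### What is new

The contribution is the proof, which is entirely contained in §2. A single construction handles all field extensions and keeps track of degrees automatically. It needs no tower of fields, no separate algebraic and transcendental cases, and no change of ground field. It does not use Noetherianity, Noether normalisation, generic freeness or the Nullstellensatz. Beyond linear algebra, it uses only two facts:

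* a field extension generated by finitely many algebraic elements is finite;
* a nonzero polynomial over an infinite field takes a nonzero value.

The underlying devices are classical. Adjoining finitely many structure constants is the idea of the Artin–Tate lemma [AT], and specialising the entries of finitely many matrices is familiar from the work of Mal'cev [M]. Chen and Ikoma also collect coefficients and specialise, one field generator at a time [CI, Lemmas 2.4 and 2.5]. Our element $hT^e$ below plays the role of the regrading and twist in Step 1 of their proof.

## 2. The proof

For a $k$-subspace $E\subset K$, let $E^n$ denote the $k$-span of all products of $n$ elements of $E$, with $E^0=k$.

**Lemma.** *Let $k\subset L\subset K$ be fields, and let $E\subset K$ be a finite-dimensional $k$-subspace. Then there is a finite-dimensional $k$-subspace $F\subset L$ such that*
$$E^n\cap L\subset F^n\qquad\text{for all }n\ge0.$$

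*Proof.* If $L$ is finite, take $F=L$. Suppose that $L$ is infinite.

Let $x_1,\dots,x_r$ span $E$, and let $t=(t_1,\dots,t_s)$ be a maximal subfamily that is algebraically independent over $L$ (possibly empty). Then $L(x_1,\dots,x_r)$ is a finite-dimensional vector space over the rational function field $L(t)$. Fix a basis, and let $M_i(t)$ be the matrix of multiplication by $x_i$.

Let $q\in L[t]\setminus\{0\}$ be a common denominator of the entries of these matrices, and choose $\tau=(\tau_1,\dots,\tau_s)$ with $\tau_j\in L$ and $q(\tau)\ne0$. Define $F\subset L$ to be the $k$-span of the entries of $M_1(\tau),\dots,M_r(\tau)$.

Let $a\in E^n\cap L$. Write $a=P(x_1,\dots,x_r)$, where $P$ is a homogeneous polynomial of degree $n$ over $k$. Since $a\in L$, multiplication by $a$ has matrix $aI$, so
$$aI=P\bigl(M_1(t),\dots,M_r(t)\bigr).$$
Evaluation at $\tau$ is a ring homomorphism $L[t,1/q]\to L$ that fixes $L$. Hence
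$$aI=P\bigl(M_1(\tau),\dots,M_r(\tau)\bigr).$$
Every entry of the right-hand side lies in $F^n$, so $a\in F^n$. ∎

*Proof of the Theorem.* If $V=k$, take $W=k$. Otherwise put $L=k(V)$.

The quotients of nonzero homogeneous elements of $V$ form a multiplicative group $G\subset K[T,T^{-1}]$. The elements of degree $0$ in $G$ lie in $L$. The degrees of all elements of $G$ form the group $e\mathbb Z$, so we may choose $hT^e\in G$. For $0\neq f\in V_{en}$, the element $fT^{en}/(hT^e)^n=f/h^n$ of $G$ has degree $0$. Thus
$$h^{-n}V_{en}\subset L\qquad(n\ge0).\tag{1}$$

By hypothesis, $V\subset k[f_1T^{d_1},\dots,f_pT^{d_p}]$ for some $f_i\in K$ and $d_i\ge1$. Let $U$ be the $k$-span of $1,f_1,\dots,f_p$. A product of the generators that has degree $m$ has at most $m$ factors. Since $1\in U$, it follows that
$$V_m\subset U^m\qquad(m\ge0).\tag{2}$$

Apply the Lemma to $E=h^{-1}U^e$. By (1) and (2), the resulting space $F\subset L$ satisfies
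$$h^{-n}V_{en}\subset E^n\cap L\subset F^n\qquad(n\ge 0).$$
Since $V_m=0$ unless $e$ divides $m$, we obtain
$$V\subset W:=k[hFT^e]=\bigoplus_{n\ge0}h^nF^n\,T^{en}.$$
This $W$ is a graded linear series generated by finitely many elements of degree $e$. A ratio of two nonzero elements of $h^nF^n$ lies in $L$, so $k(W)\subset L=k(V)$. The reverse inclusion holds because $V\subset W$. ∎

**Remarks.**

1. If $V\subset K'[T]$ for an intermediate field $k\subset K'\subset K$, then $h\in K'$ and $L\subset K'$. Hence $W\subset K'[T]$. Thus subfiniteness does not depend on the ambient field, which is the form of the theorem proved in [CI, §4].

2. The specialised matrices need not generate a field, and they may be nilpotent. We only need them to satisfy the polynomial relations over $L$ that the $x_i$ satisfy. This is why questions of separability, irreducibility and residue field extension do not arise.

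## 3. The affine and projective versions

The other two subfiniteness theorems in the introduction of [CI] follow directly from the Lemma.

**Corollary 1** ([CI, Theorem 2.6]). *Let $A$ be a domain that is a $k$-subalgebra of a finitely generated commutative $k$-algebra $B$. Then there is a finitely generated $k$-algebra $C$ with $A\subset C\subset\operatorname{Frac}(A)$.*

*Proof.* Choose an ideal of $B$ that is maximal among those disjoint from the multiplicative set $A\setminus\{0\}$. It is prime, so after dividing by it we may assume that $B$ is a domain.

Apply the Lemma with $K=\operatorname{Frac}(B)$, with $L=\operatorname{Frac}(A)$, and with $E$ spanned by $1$ and a finite set of generators of $B$. Then
$$A\subset B\cap L=\bigcup_{n\ge0}(E^n\cap L)\subset k[F]\subset L.$$
Take $C=k[F]$. ∎

In particular, let $R$ be a finitely generated $k$-domain and let $k\subset K'\subset\operatorname{Frac}(R)$ be an intermediate field. Taking $A=R\cap K'$ gives a finitely generated subalgebra of $K'$ that contains $R\cap K'$ and has the same fraction field. This is the subfinite form of Hilbert's fourteenth problem [CI, Theorem 1.1].

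The localisation result of [G, DK] follows as well. If $c\in A\setminus\{0\}$ is a common denominator for a basis of $F$, then $A[1/c]=k[F,1/c]$.

**Corollary 2.** *Let $k\subset K'\subset K$ be fields, and let $S$ be a graded linear series of $K/k$ of subfinite type with $1\in S_1$. Put $L=k(S\cap K'[T])$. Let $X$ be any integral normal projective $k$-scheme with function field $L$. Then there is an effective Weil divisor $D$ on $X$ such that*
$$S_n\cap K'\subset H^0(X,nD)\subset L\qquad\text{for all }n\ge0.$$

*Proof.* Since $1\in S_n\cap K'$, we have $S_n\cap K'\subset L$. As in (2), there is a finite-dimensional $k$-subspace $U\subset K$ with $S_n\subset U^n$ for all $n$. The Lemma gives a finite-dimensional $F\subset L$ with $S_n\cap K'\subset F^n$ for all $n$.

Let $D$ be the sum of the polar divisors of the elements of a basis of $F$. Then $F\subset H^0(X,D)$, and hence $F^n\subset H^0(X,nD)$. ∎

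Corollary 2 contains [CI, Theorem 1.4]. That theorem assumes in addition that $S$ is generated in degree $1$ and that $\operatorname{Proj}S$ is normal, and it gives a $\mathbb Q$-Weil divisor for which the inclusions hold for large $n$.
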